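\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\triple}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Ts}{\mathcal{T}_h^{*}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}

\title{Finite elements without cutting or untangling the mesh cells:\\
a symmetric method of arbitrary order\\ on unfitted and inverted meshes}
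\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite element method of any order can converge optimally on a mesh whose cells are inverted, collapsed or overlapping. No condition is imposed on the sign of the Jacobians, and no lower bound on their size. In particular, one can take an unfitted background mesh, send its boundary nodes to the physical boundary, and ignore what this does to the cells. The result is a fictitious domain method with a symmetric positive definite matrix, assembled from integrals of polynomials over whole cells and facets. It applies to the Poisson equation and to linear elasticity, with Dirichlet, Neumann or mixed conditions, on curved domains with edges and corners, and on locally refined meshes. The $H^1$ error is bounded by local best approximation errors, data oscillation and a geometrical term of arbitrarily high order, with no regularity assumption on the solution. We also obtain the optimal $L^2$ order at the natural regularity, the doubled order for functionals, the usual conditioning, and an energy conserving scheme for the wave equation with the usual CFL condition.
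\end{abstract}

\section{Introduction.}

There are two established ways to bring a complicated domain into a finite element computation. The first is to fit a mesh to it. The theory then requires every element map to be invertible, with uniform bounds \cite{CR,Lenoir}, and repairing inverted elements is a central difficulty of high order mesh generation \cite{Toulorge}. The second is to let the boundary cut through a simple background mesh, as in CutFEM \cite{BH1,BH2}. One must then integrate over the cut cells and over the boundary, which at high order calls for special constructions \cite{Lehrenfeld}. Burman and Hansbo \cite{BH1} expected every fictitious domain method of optimal order to need such integration.

Lozinski \cite{Loz} showed that the integrals over cut cells can be avoided, and $\phi$-FEM \cite{DL,DLL} removed the boundary integrals as well. The shifted boundary method \cite{MS,ACS,ACS2} has the same purpose. These methods give up a good part of the usual Galerkin theory. Their bilinear forms are not symmetric, so they provide no conserved energy for wave problems. The $L^2$ estimates in \cite{Loz,DL,DLL} lose half an order, and the results of \cite{CLZ} on the nonsymmetric Nitsche method indicate that such a loss is real at the natural regularity. Nonsymmetry also leaves the $L^2$ estimate open for the recent Neumann boundary correction of \cite{BHL}. For Neumann conditions, the analyses in \cite{Loz,DLL} need a smooth boundary, a quasi-uniform mesh and $u\in H^{k+2}$ to reach order $k$. Elasticity and mixed conditions are studied numerically in \cite{Cotin}. The least squares variant of \cite{HLY} needs no large parameter, and is proved optimal in $H^1$ for Dirichlet conditions on smooth domains.

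We show in this article that none of these losses is a necessary price for not cutting the cells. This follows from a more general fact: \emph{the element maps of a finite element mesh need not be invertible}.

We consider the problem
\begin{equation}\label{P}
 Lu:=-\Div(A\nabla u)+\kappa u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad (A\nabla u)n=g\ \text{ on }\Gamma_N
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\RR^d$, $d=2,3$, with piecewise smooth boundary $\Gamma=\Gamma_D\cup\Gamma_N$. The unknown is scalar or vector valued, $A$ is a constant symmetric tensor, and $\kappa\ge0$. We put
\[
 b(u,v)=A\nabla u:\nabla v+\kappa u\cdot v,\qquad a(u,v)=\int_\Omega b(u,v),\qquad \ell(v)=\int_\Omega f\cdot v+\int_{\Gamma_N}g\cdot v
\]
and suppose that, for some $\alpha>0$,
\begin{equation}\label{korn}
 a(v,v)+\|v\|_{0,\Gamma_D}^2\ge\alpha\|v\|_{1,\Omega}^2\qquad\forall v\in H^1(\Omega).
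\end{equation}
This covers the Laplacian and, by Korn's inequality, linear elasticity, whenever $\Gamma_D\ne\varnothing$ or $\kappa>0$. Nonzero Dirichlet data are removed by subtracting a lifting. As in \cite{Loz}, $f$ is given slightly beyond $\Omega$. We take $f\in L^2(\RR^d)$ and $g\in L^2(\Gamma_N)$.

Here is the idea in the unfitted case. Let $\Th$ consist of the background cells that meet $\Omega$, and let $\Omega_h$ be the domain they occupy. Let $\Phi$ be the finite element map that sends the nodes of $\partial\Omega_h$ to nearby points of $\Gamma$ and fixes the other nodes. In general $\Phi$ flattens some cells and turns others inside out. Its topological degree is nevertheless $1$ in $\Omega$ and $0$ outside, except in a very thin layer due to the interpolation of $\Gamma$. Up to this layer,
\begin{equation}\label{idea}
 \sum_{T\in\Th}\int_T\psi(\Phi)\det D\Phi=\int_\Omega\psi ,
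\end{equation}
provided the determinant keeps its sign. The divergence theorem also holds on each mapped cell, folded or not. We therefore attach to each cell a polynomial in the \emph{physical} coordinates and write the symmetric interior penalty method \cite{Arnold} with signed integrals. The inverse of $D\Phi$ never appears.

The inverted cells contribute negative energy, so coerciveness cannot be proved cell by cell. A ghost penalty \cite{ghost}, however, keeps the polynomials of overlapping cells close to a single function on $\Omega$, and for a single function the negative contributions cancel by (\ref{idea}). This gives a symmetric positive definite method. With polynomials of degree $k$ it satisfies
\[
 \|u-u_h\|_{1,\Omega}\le Ch^{s},\qquad \|u-u_h\|_{0,\Omega}\le Ch^{s+\tau}
\]
for $u\in H^{1+s}(\Omega)$, $0<s\le k$, and data of the corresponding regularity. Here $\tau\le 1$ is the regularity shift of (\ref{P}). These are the orders of the standard method on a valid fitted mesh. Edges and corners cause little trouble: since $\Phi$ need not be injective, a simple rounding rule sends each boundary facet into a single face of $\Gamma$. The analysis does not use that $\Phi$ is close to the identity. It covers general tangled meshes, including those with folds much wider than a cell.

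Several ingredients have been used before. The closest method is the Gap-SBM \cite{Gap}, which fills the gap between a surrogate boundary and $\Gamma$ by means of the distance map, extends the finite element functions into it, and obtains optimal $H^1$ and $L^2$ estimates. To our knowledge its analysis concerns the lowest order. Universal meshes \cite{RL} project a background mesh onto the boundary, under conditions which keep the cells valid. Signed Jacobians are used in the tangled finite element method \cite{DS,PS}, and in \cite{AWB} for quadrature inside trimmed cells. Degenerate linear elements are treated in \cite{damage,tempered}. We know of no earlier convergence theorem of arbitrary order on tangled meshes. Our treatment of solutions of low regularity follows the idea of Gudi \cite{Gudi}.

Section \ref{sec:method} defines the method on tangled meshes and then on unfitted ones. Section \ref{sec:theory} contains the analysis; the main results are Theorems \ref{th:H1}, \ref{th:L2} and \ref{th:unfitted}. Section \ref{sec:wave} treats conditioning and the wave equation, and Section \ref{sec:concl} concludes.

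\section{Presentation of the method}\label{sec:method}

We call $\Gamma$ piecewise smooth if it is the union of finitely many \emph{faces} of the following two kinds. Some faces are $C^\infty$ connected components of $\Gamma$. The rest of $\Gamma$, if any, is the image of a finite simplicial complex $\mathcal K$ under a bi-Lipschitz homeomorphism $X$ which is $C^\infty$ on each closed simplex. The images of the $(d-1)$-simplices of $\mathcal K$ are the remaining faces. Each face belongs either to $\Gamma_D$ or to $\Gamma_N$.

We fix two integers $k,l\ge1$, the degrees of the unknown and of the geometry. The degree $l$ has no effect on the number of unknowns. The space $\mathbb P_k$ consists of the polynomials of degree $\le k$ on $\RR^d$, with as many components as $u$.

\subsection{Tangled meshes and signed integrals}

A \emph{tangled mesh} is a finite oriented simplicial complex of dimension $d$, with set of cells $\Th$, together with a continuous map $\Phi$ from the complex to $\RR^d$. A facet either belongs to two cells, which induce opposite orientations on it, or belongs to one cell. The facets of the first kind form the set $\FF_I$, and the others are the boundary facets. Each cell $T$ is identified with a positively oriented simplex of $\RR^d$ of diameter $h_T$, on which $\Phi$ is a polynomial of degree $\le l$. We write $K_T=\Phi(T)$ and $h=\max h_T$. For a boundary facet $F$, we denote its cell by $T_F$ and put $h_F=h_{T_F}$.

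The boundary is described by a continuous map $\Pi$ from the union of the boundary facets to $\Gamma$, which $\Phi$ approximates. It is smooth on each boundary facet $F$ and sends $F$ into one face $\Gamma_F$. According to the type of this face, the boundary facets are divided into $\FF_D$ and $\FF_N$.

Some cells may be declared \emph{standard}. They have no boundary facet, $\Phi$ is the identity on them, and they form an ordinary conforming mesh of a set $G\subset\RR^d$. The other cells form the set $\Ts$. We allow $\Ts=\Th$.

On a facet $F$ of $T$ with outer unit normal $n_T$, the vector area element is $\nu_\Phi=\cof(D\Phi)n_T$. It involves only the tangential derivatives of $\Phi$, so that $\nu_\Pi$ is defined in the same way. The signed integrals are
\begin{equation}\label{signed}
 \int_{[T]}\psi=\int_T\psi(\Phi)\det D\Phi,\qquad
 \int_{[F]}\psi\cdot\nu=\int_F\psi(\Phi)\cdot\nu_\Phi,\qquad
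 \int_{\langle F\rangle}\psi=\int_F\psi(\Pi)\;n(\Pi)\cdot\nu_\Pi ,
\end{equation}
where, in the last one, $F$ is a boundary facet and $n$ is the outer normal of $\Omega$ on $\Gamma_F$.

\subsection{The discrete problem}

The finite element space is
\[
 V_h=\{v=(v_T)_{T\in\Th}:\ v_T\in\mathbb P_k,\ \text{and the $v_T$ of the standard cells form a continuous function on }G\}.
\]
On $F\in\FF_I$, shared by $T$ and $T'$ and oriented from $T$, we put $[v]=v_T-v_{T'}$ and $\{v\}=\frac12(v_T+v_{T'})$. On a boundary facet, $v$, $[v]$ and $\{v\}$ all mean $v_{T_F}$.

The stabilization uses a set $\LL$ of pairs of nearby cells, called \emph{links}, and for each cell a translate $D_T$ of $T$ placed near $K_T$. For standard cells $D_T=T$. We set
\begin{equation}\label{jh}
 j_h(w,v)=\sum_{(T,T')\in\LL}\frac1{h_T^2}\int_{D_T}(w_T-w_{T'})\cdot(v_T-v_{T'})+\sum_{F\in\FF_D}\frac1{h_F}\int_Fw(\Phi)\cdot v(\Phi).
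\end{equation}
The first sum is the ghost penalty in the form of \cite{Preuss}. The discrete problem is: find $u_h\in V_h$ such that
\begin{equation}\label{Ph}
 a_h(u_h,v)=\ell_h(v):=\sum_{T\in\Th}\int_{[T]}f\cdot v_T+\sum_{F\in\FF_N}\int_{\langle F\rangle}g\cdot v\qquad\forall v\in V_h,
\end{equation}
where, with a parameter $\gamma>0$,
\begin{equation}\label{ah}
 a_h(w,v)=\sum_{T\in\Th}\int_{[T]}b(w_T,v_T)-\sum_{F\in\FF_I\cup\FF_D}\int_{[F]}\Big(\{A\nabla w\}\nu\cdot[v]+\{A\nabla v\}\nu\cdot[w]\Big)+\gamma j_h(w,v).
\end{equation}
This form is symmetric, and each of its terms is the integral of a polynomial over a whole simplex. The facet terms vanish between standard cells.

\subsection{Unfitted meshes}\label{sec:unfitted}

Consider a conforming simplicial background mesh of a box containing $\overline\Omega$ in its interior. Its local size is described by a Lipschitz function $\hh>0$: every cell has diameter $h_T\le\hh(x)$ and inradius at least $\beta\hh(x)$ for all $x\in T$, with a fixed $\beta>0$. For a quasi-uniform mesh $\hh$ is constant. Let $\Th$ be the set of cells that meet $\Omega$, and $\Omega_h$ the interior of their union. We define $\Pi$ on $\partial\Omega_h$ as follows.
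\begin{itemize}
\item Near a face of the first kind, $\Pi$ is the closest point projection.
\item Near the rest of $\Gamma$, we use barycentric coordinates in $\mathcal K$, one for each vertex of $\mathcal K$. Let $C_X$ be a Lipschitz constant of these coordinates as functions on $X(\mathcal K)$. For a vertex $x$ of $\partial\Omega_h$, take the coordinates of a nearest point of $\Gamma$, \emph{replace by zero those not exceeding $3C_X\hh(x)$}, and rescale the others to have sum one. This gives a point $\sigma(x)$ of $\mathcal K$. Extend $\sigma$ affinely to each boundary facet and put $\Pi=X\circ\sigma$.
\end{itemize}
We shall check that the second rule is well defined. It is a quantitative form of the simplicial approximation argument of topology.

The map $\Phi$ is the Lagrange finite element function of degree $l$ with $\Phi(x)=\Pi(x)$ at the nodes on $\partial\Omega_h$ and $\Phi(x)=x$ at all other nodes. The set $\Ts$ consists of the cells touching $\partial\Omega_h$, and $D_T=T$ for all $T$. The links are the pairs of cells that share a facet and satisfy $\dist(T,\Gamma)\le\rho h_T$, with a fixed $\rho$.

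In this setting $V_h$ can be replaced by its subspace
\[
 V_h^c=\{v\in C(\overline\Omega_h):\ v|_T\in\mathbb P_k\ \ \forall T\in\Th\},
\]
where $v_T$ is the polynomial that coincides with $v$ on $T$. The unknowns are then exactly those of CutFEM, with no auxiliary variable for Neumann conditions.

\section{The error analysis.}\label{sec:theory}

\subsection{Assumptions on the mesh and technical lemmas.}

We return to general tangled meshes. Let $M\ge1$ be an arbitrary constant.

\begin{assumption}\label{asm1}
\begin{itemize}
\item[(a)] Every cell $T$ contains a ball of radius $h_T/M$, and $|D\Phi|\le M$ on $T$. The distances from $K_T$ to $\Omega$ and to $D_T$ are at most $Mh_T$.
\item[(b)] On every boundary facet, $|\Phi-\Pi|+h_F|D(\Phi-\Pi)|\le Mh_F^{l+1}$, the derivatives being tangential. Almost every point of $\Gamma$ has at most $M$ preimages under $\Pi$ in each facet. The boundary is covered once in the algebraic sense:
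\begin{equation}\label{cover}
 \sum_{F\in\FF_D\cup\FF_N}\int_F\psi(\Pi)\cdot\nu_\Pi=\int_\Gamma\psi\cdot n\qquad\text{for all smooth vector fields }\psi .
\end{equation}
\item[(c)] There is a function $\hh:\RR^d\to(0,\infty)$ with Lipschitz constant at most $\varepsilon_0$ such that $h_T/M\le\hh\le Mh_T$ on $K_T$. Each ball $B(x,\hh(x))$ meets at most $M$ of the sets $K_T$.
\end{itemize}
\end{assumption}

Nothing is assumed about $\det D\Phi$ beyond the upper bound implied by (a).

Any two sufficiently close points $x,x'$ of $\Gamma_D$ can be joined in $\Gamma_D$ by a path of length at most $C_\Omega|x-x'|$, with some $C_\Omega\ge1$. Indeed, smooth closed hypersurfaces and finite simplicial complexes have this property. Let $x_T$ be a point of $\overline\Omega$ nearest to $K_T$ and put
\[
 U_T=\{x:\dist(x,K_T)\le h_T\},\qquad B_T=B(x_T,18\,C_\Omega Mh_T).
\]
The sets $U_T$ and $D_T$, and the paths above between points of $\Gamma_D\cap U_T$, lie in the concentric closed ball $\frac12B_T$. We call $T$ and $T'$ \emph{neighbours} if $B_T\cap B_{T'}\ne\varnothing$.

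\begin{assumption}\label{asm2}
Every link joins two neighbours. Every $S\in\Ts$ is joined to each of its neighbours by a chain of at most $M'$ links.
\end{assumption}

This is no restriction on the mesh, since one can link all these pairs directly.

From now on $\varepsilon_0$ is sufficiently small, depending only on $\Omega$ and $M$. Then neighbours have comparable sizes and each cell has a bounded number of neighbours. Moreover, there are balls $B_T^*\supset2B_T$, dilates of the $B_T$ by a fixed factor, which have bounded overlap and contain $B_{T'}$ for all neighbours $T'$ of $T$. The constants $c$, $C$, $h_0$ depend only on problem (\ref{P}) without its data, on $k,l,M,M'$, and, from Subsection \ref{sec:cons} on, on $\gamma$. We always suppose $h\le h_0$.

Since $\Omega$ is Lipschitz, $B_T\cap\Omega$ contains a ball of radius $ch_T$. Hence the suitably scaled norms of a polynomial of bounded degree on $D_T$, $B_T\cap\Omega$, $B_T$ and $B_T^*$ are all equivalent. We use this fact and inverse inequalities without further mention.

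The first lemma makes (\ref{idea}) precise. For a boundary facet $F$, let $Z_F$ be the union of the segments $[\Pi(x),\Phi(x)]$, $x\in F$, and let $Z=\bigcup Z_F$. Since $Z_F$ lies within $Mh_F^{l+1}$ of $\Gamma\cap B_{T_F}$,
\begin{equation}\label{thin}
 |Z_F|\le Ch_F^{d+l}.
\end{equation}

\begin{lemma}\label{lem:signed}
\begin{itemize}
\item[(i)] $|\int_{[T]}\psi|\le l^d\int_{K_T}|\psi|$ for integrable $\psi$. For Lipschitz vector fields, $\int_{[T]}\Div\psi=\sum_{F\subset\partial T}\int_{[F]}\psi\cdot\nu$.
\item[(ii)] There is a function $\mu$ with $|\mu|\le C$ such that, for integrable $\psi$,
\begin{equation}\label{area}
 \sum_{T\in\Th}\int_{[T]}\psi=\int_\Omega\psi+\int_Z\mu\psi .
\end{equation}
\item[(iii)] For $\psi\in L^1(\Gamma)$, $|\int_{\langle F\rangle}\psi|\le M\int_{\Pi(F)}|\psi|$ and $\sum_{F\in\FF_N}\int_{\langle F\rangle}\psi=\int_{\Gamma_N}\psi$. The same holds with $D$ in place of $N$.
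\end{itemize}
In particular, $\Gamma\subset Z$ and $\overline\Omega\subset Z\cup\bigcup_TK_T$.
\end{lemma}

\begin{proof}
By the area formula \cite{Federer}, $\int_{[T]}\psi=\int\mu_T\psi$, where $\mu_T(y)$ is the sum of the signs of $\det D\Phi$ over the preimages of $y$ in $T$. By B\'ezout's theorem at most $l^d$ of these preimages are nondegenerate, so $|\mu_T|\le l^d$. The divergence formula for smooth $\psi$ is Stokes' theorem on $T$ for the pulled back form. It extends to Lipschitz $\psi$ by mollification. This proves (i).

Let $\psi$ be a smooth vector field and sum the divergence formula over the cells. The interior facets cancel, and (\ref{cover}) gives
\[
 \int\Big(\sum_T\mu_T-1_\Omega\Big)\Div\psi=\sum_{F\in\FF_D\cup\FF_N}\int_F\big(\psi(\Phi)\cdot\nu_\Phi-\psi(\Pi)\cdot\nu_\Pi\big).
\]
Apply Stokes' theorem and the area formula to the maps $(1-t)\Pi+t\Phi$ on the prisms $F\times[0,1]$. The lateral sides cancel because the boundary facets form a cycle. The right-hand side thus equals $\int\mu\Div\psi$, with an integrable $\mu$ which is independent of $\psi$ and vanishes outside $Z$. Every smooth function is a divergence, so $\mu=\sum_T\mu_T-1_\Omega$. This function is bounded by (i) and Assumption \ref{asm1}(c).

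The inequality in (iii) is the area formula for $\Pi|_F$. Identity (\ref{cover}) is an equality of vector measures, so it holds for bounded Borel fields. By the area formula, $\nu_\Pi=0$ almost everywhere on the preimage of the boundaries of the faces. Taking the field $\psi n$ on the interiors of the Neumann faces, and zero elsewhere, gives the identity in (iii) for bounded $\psi$, and then for $\psi\in L^1(\Gamma)$.

The final inclusions hold up to null sets by (ii) and (iii), and hence everywhere because the sets on the right are closed.
\end{proof}

We next glue the polynomials $v_T$ into one function. Put $O_T=T$ for standard cells and $O_S=\{\dist(\cdot,K_S)<h_S/2\}$ for $S\in\Ts$. Then $Z_F\subset O_{T_F}$, so the sets $O_T$ cover $\overline\Omega$. For $S\in\Ts$ choose $\chi_S$ with values in $[0,1]$, equal to $1$ on $O_S$, supported in $U_S$, with $|\nabla\chi_S|\le2/h_S$. Set
\[
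 \theta_S=\frac{\chi_S}{\max(1,\sum_{S'}\chi_{S'})},\qquad
 Ev=\sum_{S\in\Ts}\theta_Sv_S+\Big(1-\sum_{S\in\Ts}\theta_S\Big)v|_G .
\]
Since $\sum\theta_S=1$ on $\bigcup_{S\in\Ts}O_S$, the function $Ev$ is defined on all the sets $O_T$. Let $\PP$ be the set of pairs $(T,S)$ of neighbours with $S\in\Ts$, including $T=S$. Then
\begin{equation}\label{vEv}
 v_T-Ev=\sum_{S:\,(T,S)\in\PP}\theta_S(v_T-v_S)\quad\text{on }O_T .
\end{equation}
We use the norms
\[
 |\psi|_{*,S}=h_S^{d/2-1}\big(\|\psi\|_{\infty,B_S}+h_S\|\nabla\psi\|_{\infty,B_S}\big),\qquad
 \triple{v}^2=\|Ev\|_{1,\Omega}^2+j_h(v,v).
\]
Note that $|\theta_S\psi|_{*,S}\le C|\psi|_{*,S}$.

\begin{lemma}\label{lem:glue}
For all $v\in V_h$ we have $Ev\in H^1(\Omega)$ and
\begin{gather}
 \sum_{(T,S)\in\PP}|v_T-v_S|_{*,S}^2\le Cj_h(v,v),\label{g1}\\
 \sum_{S\in\Ts}\big(h_S^{-2}\|Ev-v_S\|_{0,B_S\cap\Omega}^2+|Ev-v_S|_{1,B_S\cap\Omega}^2\big)\le Cj_h(v,v),\label{g2}\\
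 \sum_{(T,S)\in\PP}\|v_T\|_{1,B_S}^2+\sum_{F\in\FF_D\cup\FF_N}h_F^{-1}\|v\|_{0,B_{T_F}}^2\le C\triple{v}^2.\label{g3}
\end{gather}
A cell with no neighbour in $\Ts$ lies in $\overline\Omega$, and $Ev=v_T$ on it. In particular, $\triple{\cdot}$ is a norm on $V_h$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:signed}, a point of $\Omega$ outside the open set $\bigcup_{S\in\Ts}O_S$ has a neighbourhood contained in $G$. Thus $Ev$ is locally Lipschitz in $\Omega$ with bounded gradient.

To get (\ref{g1}), write $v_T-v_S$ as a sum of differences along a chain of links and use the equivalence of norms. Each link occurs in a bounded number of chains.

The set $B_S\cap\overline\Omega$ is covered by the $O_T$ with $(T,S)\in\PP$. On $O_T$ we write $Ev-v_S=(v_T-v_S)-(v_T-Ev)$ and use (\ref{vEv}) and (\ref{g1}). This gives (\ref{g2}), even with scaled maximum norms.

The first sum in (\ref{g3}) is bounded by means of $\|v_S\|_{1,B_S}\le C\|v_S\|_{1,B_S\cap\Omega}$, (\ref{g2}) and (\ref{g1}). For $S=T_F$, the set $\Gamma\cap B_S$ has measure at least $ch_S^{d-1}$, whence
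\[
 h_S^{-1}\|v_S\|_{0,B_S}^2\le C\big(\|v_S\|_{0,\Gamma\cap B_S}^2+h_S|v_S|_{1,B_S}^2\big).
\]
We replace $v_S$ by $Ev$ on $\Gamma$, using the maximum norm version of (\ref{g2}), and apply the trace theorem to $Ev$.

Finally, a cell with no neighbour in $\Ts$ is standard and does not meet $Z$. On its interior $\sum\mu_T=1$, so it lies in $\overline\Omega$ by (\ref{area}). The sum in (\ref{vEv}) is empty for such a cell.
\end{proof}

For $S\in\Ts$ define the data oscillation
\[
 \osc_S=h_S\inf_{q\in\mathbb P_k}\|f-q\|_{0,B_S}+h_S^{1/2}\sum_{F\in\FF_N,\ T_F=S}\inf_q\|g-q\|_{0,\Gamma_F\cap B_S},\qquad
 \osc(f,g)^2=\sum_{S\in\Ts}\osc_S^2 .
\]
In the second infimum, $q$ is a polynomial of degree $\le k$ in the coordinates of the tangent plane to $\Gamma_F$ at a fixed point of $\Pi(F)$.

\begin{lemma}\label{lem:local}
Let $S\in\Ts$, $B=B_S$ and $p\in\mathbb P_k$. If a face $\Gamma'$ meets $\frac12B$, then
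\begin{equation}\label{l1}
 \|p\|_{\infty,\Gamma'\cap B}+h_S\|\nabla_\Gamma p\|_{\infty,\Gamma'\cap B}\le C\big(h_S^{(1-d)/2}\|p\|_{0,\Gamma'\cap B}+h_S^{l+1}\|\nabla p\|_{\infty,B}\big).
\end{equation}
If $u$ is the weak solution to (\ref{P}) and $F\in\FF_N$ is any Neumann facet of $S$, then
\begin{align}
 h_S\|f-Lp\|_{0,B}&\le C\big(\|u-p\|_{1,B\cap\Omega}+\osc_S\big),\label{l2}\\
 h_S^{1/2}\|g-(A\nabla p)n\|_{0,\Gamma_F\cap B}&\le C\big(\|u-p\|_{1,B\cap\Omega}+\osc_S+h_S^l|p|_{1,B}\big).\label{l3}
\end{align}
Estimate (\ref{l2}) holds whether or not $S$ has such a facet.
\end{lemma}

\begin{proof}
The set $\Gamma'\cap B$ lies on a smooth graph $(\xi,\varphi(\xi))$ over a tangent plane. There is a ball $B'\subset B$ of radius $ch_S$, centred on $\Gamma'$, in which $\Gamma$ coincides with this graph and which meets no other face. For a curved simplex, this follows by choosing the centre at distance of order $h_S$ from the boundary of the simplex, since $X$ is bi-Lipschitz.

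Replace $\varphi$ and $n$ by their Taylor polynomials of degree $l$. On the graph we obtain $p=q_0+r_0$ and $(A\nabla p)n=q_1+r_1$, where $q_0,q_1$ are polynomials in $\xi$ of bounded degree and
\[
 |r_0|+h_S|\nabla_\xi r_0|+h_S|r_1|\le Ch_S^{l+1}\|\nabla p\|_{\infty,B}.
\]
The equivalence of norms for $q_0$, whose $L^2$ norm is taken on $\Gamma'\cap B'$, gives (\ref{l1}).

For the other two estimates we use bubble functions as in \cite{Verfurth}. Every $\psi\in H^1(\Omega)$ vanishing on $\Gamma_D$ satisfies
\begin{equation}\label{res}
 a(u-p,\psi)=\int_\Omega(f-Lp)\cdot\psi+\int_{\Gamma_N}(g-(A\nabla p)n)\cdot\psi .
\end{equation}
Let $q$ be the best approximation of $f$ on $B$, and $Q=q-Lp$. Take $\psi=\omega Q$, where $\omega\ge0$ is a scaled bump function supported in a ball of radius $ch_S$ in $B\cap\Omega$. Then
\[
 c\|Q\|_{0,B}^2\le\int_\Omega Q\cdot\psi\le C\big(h_S^{-1}\|u-p\|_{1,B\cap\Omega}+\|f-q\|_{0,B}\big)\|Q\|_{0,B},
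\]
which gives (\ref{l2}).

Now let $\Gamma'=\Gamma_F$, let $q(\xi)$ be the best approximation of $g$, and $Q=q-q_1$. Take $\psi=\omega Q(\xi)$ with a bump function $\omega$ supported in $B'$. Then
\[
 c\|Q\|_{0,\Gamma'\cap B}^2\le\int_{\Gamma'}Q\cdot\psi,\qquad
 h_S^{-1}\|\psi\|_{0,\Omega}+|\psi|_{1,\Omega}\le Ch_S^{-1/2}\|Q\|_{0,\Gamma'\cap B}.
\]
Since $g-(A\nabla p)n=Q+(g-q)-r_1$, estimate (\ref{l3}) follows from (\ref{res}) and (\ref{l2}).
\end{proof}

\begin{lemma}\label{lem:dir}
For every $v\in V_h$ there are Lipschitz functions $\lambda_S(v)$, $S\in\Ts$, such that $Ev-\sum_S\theta_S\lambda_S(v)$ vanishes on $\Gamma_D$ and
\begin{equation}\label{d1}
 \|Ev\|_{0,\Gamma_D}^2+\sum_{S\in\Ts}|\lambda_S(v)|_{*,S}^2\le C\big(j_h(v,v)+h^{2l}\triple{v}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:signed}(iii) and $|\nu_\Pi|\le C$, we have $\|v_S\|_{0,\Gamma_D\cap B_S}^2\le C\sum_F\int_F|v_S(\Pi)|^2$, the sum being over the $F\in\FF_D$ with $\Pi(F)\cap B_S\ne\varnothing$. For these facets $T=T_F$ is a neighbour of $S$, and
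\[
 |v_S(\Pi)|\le|(v_S-v_T)(\Pi)|+|v_T(\Phi)|+Mh_T^{l+1}\|\nabla v_T\|_{\infty,B_T}.
\]
By (\ref{jh}), (\ref{g1}) and (\ref{g3}), the sum $\sum_Sh_S^{-1}\|v_S\|_{0,\Gamma_D\cap B_S}^2$ is therefore bounded by the right-hand side of (\ref{d1}).

Estimate (\ref{l1}) bounds $v_S$ and its tangential gradient on $\Gamma_D\cap\frac12B_S$. Integrating along paths in $\Gamma_D$ bounds the Lipschitz constant of $v_S$ on $\Gamma_D\cap U_S$. Let $\lambda_S(v)$ be an extension of $v_S|_{\Gamma_D\cap U_S}$ to $\RR^d$ that preserves, for each component, the maximum norm and the Lipschitz constant. We take $\lambda_S(v)=0$ if this set is empty. The bound on the sum in (\ref{d1}) follows. Since $\Gamma\subset Z$, we have $Ev=\sum\theta_Sv_S=\sum\theta_S\lambda_S(v)$ on $\Gamma_D$. This also bounds $\|Ev\|_{0,\Gamma_D}$.
\end{proof}

\subsection{Coerciveness of $a_h$.}

\begin{lemma}\label{lem:coer}
There is $\gamma_0$, independent of $h$ and of the Jacobians, such that for $\gamma\ge\gamma_0$
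\[
 a_h(v,v)\ge c\triple{v}^2\qquad\forall v\in V_h .
\]
\end{lemma}

\begin{proof}
Write $j=j_h(v,v)$ and let $\delta_T$ be the right-hand side of (\ref{vEv}). By (\ref{area}),
\[
 \sum_T\int_{[T]}b(v_T,v_T)=a(Ev,Ev)+\int_Z\mu\,b(Ev,Ev)+\sum_T\int_{[T]}\big(2b(v_T,\delta_T)-b(\delta_T,\delta_T)\big).
\]
The term of $\delta_T$ with index $S$ is supported in $B_S$. By Lemma \ref{lem:signed}(i), (\ref{g1}) and (\ref{g3}), the last sum is at most $Cj^{1/2}\triple{v}$ in absolute value. The same estimates give
\[
 \sum_Fh_F^d\|Ev\|_{W^{1,\infty}(O_{T_F})}^2\le C\triple{v}^2,
\]
so the integral over $Z$ is at most $Ch^l\triple{v}^2$ by (\ref{thin}).

A facet $F\in\FF_I$ contributes to (\ref{ah}) only if it lies between some $S\in\Ts$ and a neighbour $T$. Since $|\nu_\Phi|\le C$, its contribution is at most
\[
 C\big(|v_S|_{1,B_S}+|v_T|_{1,B_S}\big)|v_T-v_S|_{*,S}.
\]
The contribution of $F\in\FF_D$ is at most $C|v|_{1,B_{T_F}}h_F^{-1/2}\|v(\Phi)\|_{0,F}$. The facet terms thus add up to at most $Cj^{1/2}\triple{v}$.

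Using (\ref{korn}) and (\ref{d1}), we arrive at
\[
 a_h(v,v)\ge\alpha\|Ev\|_{1,\Omega}^2+(\gamma-C)j-Cj^{1/2}\triple{v}-Ch^l\triple{v}^2 .
\]
Young's inequality concludes the proof.
\end{proof}

\begin{remark}
Some threshold is unavoidable. In one dimension, take the cells $[0,1]$ and $[1,2]$ and send the node $2$ to $1-t$, with $0<t<1$. For slopes $p,q$, the stabilized energy has the form $p^2-tq^2+\gamma(p-q)^2$. It is positive definite exactly when $\gamma>t/(1-t)$.

The value of $\gamma_0$ need not be known, however. Suppose that the matrix assembled with the parameter $\gamma-1$ is positive semidefinite, which can be tested. Then $a_h\ge j_h$ on the diagonal, and if $\gamma<\gamma_0$,
\[
 c\triple{v}^2\le a_h(v,v)+(\gamma_0-\gamma)j_h(v,v)\le(1+\gamma_0)a_h(v,v).
\]
All the error estimates below therefore hold for this $\gamma$.
\end{remark}

\subsection{Consistency and approximation.}\label{sec:cons}

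A solution that is merely in $H^1(\Omega)$ cannot be inserted into $a_h$. The next lemma replaces both Galerkin orthogonality and its adjoint. Its left-hand side is what $a_h(u-w,z-y)$ would be if the insertion were possible. For the solution $u$ with data $(f,g)$ and for $w\in V_h$, put
\[
 \eta(u,w)=\|u-Ew\|_{1,\Omega}+j_h(w,w)^{1/2}+\osc(f,g)+h^l\triple{w},\qquad
 \zeta(f)^2=\sum_{F\in\FF_D\cup\FF_N}h_F^{l+1}\|f\|_{0,Z_F}^2 .
\]
If $q$ is the $L^2$ projection of $f$ onto $\mathbb P_k$ on $B=B_{T_F}$, then $\|f\|_{0,Z_F}\le\|f-q\|_{0,B}+Ch_F^{l/2}\|f\|_{0,B}$ by (\ref{thin}). Hence
\begin{equation}\label{zeta}
 \zeta(f)\le C\big(h^{(l-1)/2}\osc(f,g)+h^l\|f\|_{0,\RR^d}\big).
\end{equation}

\begin{lemma}\label{lem:master}
Let $u$ and $z$ be the weak solutions to (\ref{P}) with data $(f,g)$ and $(f',g')$. Let $\ell_h$ and $\ell_h'$ be the corresponding functionals in (\ref{Ph}). Then, for all $w,y\in V_h$,
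\begin{multline}\label{master}
 |a(u,z)-\ell_h(y)-\ell_h'(w)+a_h(w,y)|\\
 \le C\Big(\eta(u,w)\,\eta(z,y)+h^l\triple{w}\,\triple{y}+\zeta(f)\triple{y}+\zeta(f')\triple{w}\Big).
\end{multline}
\end{lemma}

\begin{proof}
Put
\[
 W=Ew-\sum_S\theta_S\lambda_S(w),\qquad \delta_{T,S}=\theta_S\big(w_T-w_S+\lambda_S(w)\big),\qquad \delta_T=\sum_{S:\,(T,S)\in\PP}\delta_{T,S}.
\]
Then $W=0$ on $\Gamma_D$ and $w_T=W+\delta_T$ on $O_T$. By (\ref{g1}) and (\ref{d1}),
\begin{equation}\label{m1}
 \sum_\PP|\delta_{T,S}|_{*,S}^2\le C\min\big(\eta(u,w),\triple{w}\big)^2,\qquad \|u-W\|_{1,\Omega}\le C\eta(u,w).
\end{equation}
Together with (\ref{g3}), this gives
\begin{equation}\label{m2}
 \sum_{F\in\FF_D\cup\FF_N}\Big(h_F^{d-1}\|W\|_{\infty,O_{T_F}}^2+h_F^d\|\nabla W\|_{\infty,O_{T_F}}^2\Big)\le C\triple{w}^2 .
\end{equation}
Define $Y$, $\epsilon_{T,S}$ and $\epsilon_T$ from $y$ in the same way.

On $O_T$ we have
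\[
 b(w_T,y_T)=b(W,Y)+b(w_T,\epsilon_T)+b(\delta_T,y_T)-b(\delta_T,\epsilon_T).
\]
On the image of an interior facet, $[w]=[\delta]$ and $[y]=[\epsilon]$. By Lemma \ref{lem:signed} and $\ell(Y)=a(u,Y)$,
\[
 \ell_h(y)=a(u,Y)+\int_Z\mu f\cdot Y+\ell_h(\epsilon),
\]
and similarly for $\ell_h'(w)$. The expression to be estimated therefore equals
\begin{equation}\label{m3}
 a(u-W,z-Y)-\sum_T\int_{[T]}b(\delta_T,\epsilon_T)+\gamma j_h(w,y)+\mathcal G+\mathcal R+\mathcal R',
\end{equation}
where
\begin{align*}
 \mathcal G&=\int_Z\mu\big(b(W,Y)-f\cdot Y-f'\cdot W\big)-\sum_{F\in\FF_D}\int_{[F]}\big((A\nabla w)\nu\cdot Y+(A\nabla y)\nu\cdot W\big),\\
 \mathcal R&=\sum_T\int_{[T]}b(w_T,\epsilon_T)-\sum_{F\in\FF_I\cup\FF_D}\int_{[F]}\{A\nabla w\}\nu\cdot[\epsilon]-\ell_h(\epsilon),
\end{align*}
and $\mathcal R'$ is obtained from $\mathcal R$ by replacing $(w,\epsilon,\ell_h)$ with $(y,\delta,\ell_h')$.

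The first three terms of (\ref{m3}) are at most $C\eta(u,w)\eta(z,y)$ by (\ref{m1}).

By (\ref{thin}) and (\ref{m2}), the integral over $Z$ in $\mathcal G$ is bounded by the last three terms of (\ref{master}). For instance,
\[
 \int_{Z_F}|f||Y|\le Ch_F^{(l+1)/2}\|f\|_{0,Z_F}\;h_F^{(d-1)/2}\|Y\|_{\infty,O_{T_F}}.
\]
On $F\in\FF_D$ we have $Y(\Pi)=0$, so $|Y(\Phi)|\le Mh_F^{l+1}\|\nabla Y\|_{\infty,O_{T_F}}$, and likewise for $W$. The facet terms in $\mathcal G$ are thus at most $Ch^l\triple{w}\,\triple{y}$.

In $\mathcal R$ we integrate by parts on each cell, by Lemma \ref{lem:signed}(i):
\[
 \mathcal R=\sum_T\int_{[T]}(Lw_T-f)\cdot\epsilon_T+\sum_{F\in\FF_I}\int_{[F]}[A\nabla w]\nu\cdot\{\epsilon\}
 +\sum_{F\in\FF_N}\Big(\int_{[F]}(A\nabla w)\nu\cdot\epsilon-\int_{\langle F\rangle}g\cdot\epsilon\Big).
\]
Estimates (\ref{l2}), (\ref{l3}) with $p=w_S$, combined with Lemma \ref{lem:glue}, give
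\begin{equation}\label{m4}
 \sum_\PP h_S^2\|f-Lw_T\|_{0,B_S}^2+\sum_{F\in\FF_N}h_F\|g-(A\nabla w)n\|_{0,\Gamma_F\cap B_{T_F}}^2\le C\eta(u,w)^2 .
\end{equation}
We treat the three sums in $\mathcal R$ in turn.
\begin{itemize}
\item The function $\epsilon_{T,S}$ is supported in $B_S$, and $\|\epsilon_{T,S}\|_{0,B_S}\le Ch_S|\epsilon_{T,S}|_{*,S}$. By Lemma \ref{lem:signed}(i), (\ref{m4}) and (\ref{m1}), the first sum is at most $C\eta(u,w)\eta(z,y)$.
\item Let $F$ be shared by $T$ and $T'$. If $\epsilon_{T,S}$ does not vanish on $\Phi(F)$, then both cells are neighbours of $S$, and the corresponding term is at most $C(|w_T-w_S|_{*,S}+|w_{T'}-w_S|_{*,S})|\epsilon_{T,S}|_{*,S}$. By (\ref{g1}), the second sum has the same bound as the first.
\item In the third sum, replace $\Phi$ by $\Pi$ in the integral over $[F]$. By Assumption \ref{asm1}(b), $|\nu_\Phi-\nu_\Pi|\le Ch_F^l$, and the total change is at most $Ch^l\triple{w}\,\triple{y}$. Since $\nu_\Pi$ is parallel to $n(\Pi)$, what remains is $\sum_F\int_{\langle F\rangle}((A\nabla w)n-g)\cdot\epsilon$. We have $\|\epsilon_{T,S}\|_{0,\Gamma}\le Ch_S^{1/2}|\epsilon_{T,S}|_{*,S}$. By Lemma \ref{lem:signed}(iii) and (\ref{m4}), this last sum is at most $C\eta(u,w)\eta(z,y)$.
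\end{itemize}
The term $\mathcal R'$ is estimated by symmetry.
\end{proof}

We measure the approximability of $u$ by the local best approximation errors
\[
 e_T(u)^2=\inf_{p\in\mathbb P_k}\Big(|u-p|_{1,B_T^*\cap\Omega}^2+h_T^{-2}\|u-p\|_{0,B_T^*\cap\Omega}^2\Big),\qquad \EE(u)^2=\sum_{T\in\Th}e_T(u)^2 .
\]
They depend on the positions and sizes of the cells, and not on their shapes. Extending $u$ to $\RR^d$ and applying the Bramble--Hilbert lemma on the balls $B_T^*$ gives
\begin{equation}\label{BH}
 \EE(u)\le Ch^s\|u\|_{1+s,\Omega},\qquad0\le s\le k .
\end{equation}

\begin{lemma}\label{lem:approx}
If $u$ is the weak solution to (\ref{P}), there is $w\in V_h$ with
\[
 \triple{w}\le C\|u\|_{1,\Omega},\qquad\eta(u,w)\le C\big(\EE(u)+\osc(f,g)+h^l\|u\|_{1,\Omega}\big).
\]
\end{lemma}

\begin{proof}
Let $p_T$ attain $e_T(u)$. For neighbours $T,T'$, comparison with $u$ on $B_T\cap\Omega\subset B_T^*\cap B_{T'}^*$ gives
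\[
 |p_T-p_{T'}|_{*,T}\le C\big(e_T(u)+e_{T'}(u)\big).
\]
Put $w_S=p_S$ for $S\in\Ts$. At each Lagrange node $x$ of the mesh of $G$, put $w(x)=p_T(x)$ for one standard cell $T$ containing $x$. Then $\sum_T|w_T-p_T|_{*,T}^2\le C\EE(u)^2$. It follows that
\[
 \sum_T\Big(|u-w_T|_{1,B_T^*\cap\Omega}^2+h_T^{-2}\|u-w_T\|_{0,B_T^*\cap\Omega}^2\Big)+\sum_{T,T'\text{ neighbours}}|w_T-w_{T'}|_{*,T}^2\le C\EE(u)^2 .
\]
This bounds the first sum in $j_h(w,w)$. By (\ref{vEv}) it also bounds $\|u-Ew\|_{1,\Omega}^2$.

For $F\in\FF_D$ and $S=T_F$, Assumption \ref{asm1}(b), (\ref{l1}) and $u|_{\Gamma_F}=0$ give
\[
 h_F^{-1}\int_F|w_S(\Phi)|^2\le C\big(h_S^{-1}\|w_S-u\|_{0,\Gamma_F\cap B_S}^2+h_S^{2l}|w_S|_{1,B_S}^2\big).
\]
We apply the scaled trace inequality on $2B_S\cap\Omega$ and sum over $F$. Since $\EE(u)\le C\|u\|_{1,\Omega}$, both assertions follow.
\end{proof}

\subsection{The error estimates.}

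\begin{theorem}\label{th:H1}
Suppose that Assumptions \ref{asm1} and \ref{asm2} hold, $h\le h_0$ and $\gamma\ge\gamma_0$. Then problem (\ref{Ph}) is symmetric positive definite. For all $f\in L^2(\RR^d)$ and $g\in L^2(\Gamma_N)$, its solution satisfies
\begin{equation}\label{H1}
 \|u-Eu_h\|_{1,\Omega}+j_h(u_h,u_h)^{1/2}\le C\Big(\EE(u)+\osc(f,g)+h^l\big(\|f\|_{0,\RR^d}+\|g\|_{0,\Gamma_N}\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Take $w$ from Lemma \ref{lem:approx} and put $y=u_h-w$. We apply Lemma \ref{lem:master} with $z=0$ and zero data, for which $\eta(0,y)\le C\triple{y}$. By Lemma \ref{lem:coer},
\[
 c\triple{y}^2\le a_h(y,y)=\ell_h(y)-a_h(w,y)\le C\big(\eta(u,w)+\zeta(f)\big)\triple{y}.
\]
The result follows from the triangle inequality, (\ref{zeta}), and $\|u\|_{1,\Omega}\le C(\|f\|_{0,\Omega}+\|g\|_{0,\Gamma_N})$.
\end{proof}

For the $L^2$ estimate, let $\tau\in(0,1]$ be such that the solution $z$ to (\ref{P}) with data $(\psi,0)$ satisfies
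\begin{equation}\label{shift}
 \|z\|_{1+\tau,\Omega}\le C\|\psi\|_{0,\Omega}\qquad\forall\psi\in L^2(\Omega).
\end{equation}
One has $\tau=1$ if all the faces are smooth components of $\Gamma$.

\begin{theorem}\label{th:L2}
Under the assumptions of Theorem \ref{th:H1}, suppose (\ref{shift}) and $l\ge3$. Then
\begin{equation}\label{L2}
 \|u-Eu_h\|_{0,\Omega}\le C\Big(h^\tau\big(\EE(u)+\osc(f,g)\big)+h^l\big(\|f\|_{0,\RR^d}+\|g\|_{0,\Gamma_N}\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $e=u-Eu_h$. The set $Z$ lies within $Mh^{l+1}$ of $\Gamma$, so the usual inequality for a boundary strip in a Lipschitz domain gives
\[
 \|e\|_{0,Z\cap\Omega}\le Ch^{(l+1)/2}\|e\|_{1,\Omega}.
\]
Let $\psi=e$ on $\Omega\setminus Z$ and $\psi=0$ elsewhere in $\RR^d$. Let $z$ be the solution with data $(\psi,0)$, and $y$ its approximation from Lemma \ref{lem:approx}. Then $\zeta(\psi)=0$ and $\osc(\psi,0)\le Ch\|\psi\|_{0,\Omega}$. By (\ref{BH}) and (\ref{shift}),
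\[
 \triple{y}\le C\|\psi\|_{0,\Omega},\qquad\eta(z,y)\le Ch^\tau\|\psi\|_{0,\Omega}.
\]
We apply Lemma \ref{lem:master} with $w=u_h$. Since $a_h(u_h,y)=\ell_h(y)$ and $a(u,z)=\int_\Omega\psi\cdot u$,
\[
 \Big|\int_\Omega\psi\cdot u-\sum_T\int_{[T]}\psi\cdot u_{h,T}\Big|\le C\big(h^\tau\eta(u,u_h)+h^l\triple{u_h}+\zeta(f)\big)\|\psi\|_{0,\Omega}.
\]
By (\ref{area}), (\ref{vEv}) and (\ref{g1}), the sum on the left differs from $\int_\Omega\psi\cdot Eu_h$ by at most $Chj_h(u_h,u_h)^{1/2}\|\psi\|_{0,\Omega}$. As $\int_\Omega\psi\cdot e=\|\psi\|_{0,\Omega}^2$, we get
\[
 \|\psi\|_{0,\Omega}\le C\big(h^\tau\eta(u,u_h)+h^l\triple{u_h}+\zeta(f)\big).
\]
By Theorem \ref{th:H1}, $\triple{u_h}\le C(\|f\|_{0,\RR^d}+\|g\|_{0,\Gamma_N})$, and $\eta(u,u_h)$ is bounded by the right-hand side of (\ref{H1}). We conclude by (\ref{zeta}), where $(l-1)/2\ge1$.
\end{proof}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{th:L2}, let $l\ge k+1$ and $0<s\le k$. Suppose that
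\[
 \mathcal N_s(u)=\|u\|_{1+s,\Omega}+\|f\|_{(s-1)_+,\RR^d}+\sum_{\text{faces }\Gamma'\subset\Gamma_N}\|g\|_{(s-1/2)_+,\Gamma'}
\]
is finite, where $t_+=\max(t,0)$. Then
\[
 \|u-Eu_h\|_{1,\Omega}+j_h(u_h,u_h)^{1/2}\le Ch^s\mathcal N_s(u),\qquad\|u-Eu_h\|_{0,\Omega}\le Ch^{s+\tau}\mathcal N_s(u).
\]
If $l\ge2k+1$ and $z$ is the solution with data $(f',g')$, then the corresponding functional $\ell'$ satisfies
\[
 |\ell'(u)-\ell_h'(u_h)|\le Ch^{2k}\mathcal N_k(u)\,\mathcal N_k(z).
\]
\end{corollary}

\begin{proof}
The Bramble--Hilbert lemma gives $\osc(f,g)\le Ch^s\mathcal N_s(u)$, after extending $g$ beyond each face. The first two bounds then follow from (\ref{BH}), (\ref{H1}) and (\ref{L2}). For the last one, use (\ref{master}) with $w=u_h$ and with $y$ the approximation of $z$ from Lemma \ref{lem:approx}. The left-hand side is $|\ell'(u)-\ell_h'(u_h)|$. Both factors $\eta$ are of order $h^k$, and both $\zeta(f)$ and $\zeta(f')$ are of order $h^{2k}$ by (\ref{zeta}).
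\end{proof}

\begin{remark}
The operator $E$ is not needed in computations. By (\ref{g2}), the same error bounds hold for the polynomials $u_{h,S}$ themselves on $B_S\cap\Omega$, the squares being summed over $S\in\Ts$. Where cells overlap, any of their polynomials can thus serve as the approximate solution.
\end{remark}

\subsection{Unfitted meshes: verification of the assumptions.}

\begin{theorem}\label{th:unfitted}
Let $\Omega$ be a Lipschitz domain with piecewise smooth boundary, and fix $\beta,k,l$. There is $\rho$ with the following property. If $h$ and the Lipschitz constant of $\hh$ are small enough, the construction of Subsection \ref{sec:unfitted} is well defined and satisfies Assumptions \ref{asm1} and \ref{asm2}, with constants independent of the position of $\Gamma$ in the mesh. Theorems \ref{th:H1}, \ref{th:L2} and Corollary \ref{cor} then hold both on $V_h$ and on $V_h^c$. On $V_h^c$ they also hold with $u_h$ in place of $Eu_h$.
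\end{theorem}

\begin{proof}
A point of a boundary facet $F$ does not belong to $\Omega$, while $T_F$ meets $\Omega$. It is therefore within $h_F$ of $\Gamma$. For small $h$, each boundary facet is thus near a single component of $\Gamma$.

Near a face of the first kind, $\Pi$ is smooth with bounded derivatives, and $|\Pi(x)-x|\le h_F$. The preimage in $F$ of a point of $\Gamma$ is the intersection of $F$ with a normal segment. If it contains more than one point, its image is a critical value of $\Pi|_F$, and these form a null set.

Near the rest of $\Gamma$, let $x,x'$ be two vertices of $F$. Their nearest points on $\Gamma$ are at distance at most $3h_F\le3\hh(x)$ from each other. Any coordinate that survives the rounding at $x$ was therefore positive, before rounding, at $x'$. Fixing $x'$, we see that all the points $\sigma(x)$, for $x$ a vertex of $F$, lie in one closed simplex of $\mathcal K$. Hence $\sigma$ is well defined and continuous, and $\Pi(F)$ lies in one face. The rounding moves points by at most $Ch_F$, so $|\Pi(x)-x|\le Ch_F$ and $|D\sigma|\le C$ on $F$. Thus $\Pi|_F=X\circ\sigma$ has bounded derivatives of every order. It is either injective or has an image of measure zero.

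In both cases, the Lagrange interpolation estimates on $F$ give the first inequality of Assumption \ref{asm1}(b). The nodal values of $\Phi-\mathrm{id}$ on a cell are $O(h_T)$, so $|\Phi-\mathrm{id}|\le Ch_T$ and $|D\Phi|\le C$. This gives (a) and (c), with $M$ depending only on $\Omega,\beta,l$, once $\varepsilon_0$ is small.

To prove (\ref{cover}), let $\widetilde\Pi$ be any Lipschitz extension of $\Pi$ to $\overline\Omega_h$. Its Brouwer degree is constant on each of the finitely many components of $\RR^d\setminus\Gamma$. Fix a point in each component. For small $h$, the segments $[x,\Pi(x)]$, $x\in\partial\Omega_h$, avoid these points. By homotopy invariance, the degree at these points is that of the identity on $\Omega_h$. It is therefore $1$ in $\Omega$ and $0$ outside $\overline\Omega$. By Stokes' theorem and the area formula, the left-hand side of (\ref{cover}) equals
\[
 \int_{\Omega_h}(\Div\psi)(\widetilde\Pi)\det D\widetilde\Pi=\int_\Omega\Div\psi=\int_\Gamma\psi\cdot n .
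\]

Let $S\in\Ts$ and let $T$ be a neighbour of $S$. Both cells have interior points in $\Omega$, at mutual distance at most $Ch_S$. Since $\Omega$ is Lipschitz, these points are joined by a path in $\Omega$ of length at most $Ch_S$. We can choose the path to avoid the simplices of dimension $\le d-2$ of the mesh. The cells it crosses belong to $\Th$, are bounded in number, and lie within $Ch_S$ of $\Gamma$. Consecutive ones share a facet. This proves Assumption \ref{asm2} for $\rho$ large enough.

Lemmas \ref{lem:coer} and \ref{lem:master} hold on any subspace of $V_h$. In Lemma \ref{lem:approx} we obtain $w\in V_h^c$ by assigning nodal values on all of $\Omega_h$ rather than on $G$; the proof is unchanged because $T\subset B_T$. Finally, (\ref{g2}) on the cells of $\Ts$, and (\ref{vEv}) on the others, give
\[
 h^{-1}\|u_h-Eu_h\|_{0,\Omega}+|u_h-Eu_h|_{1,\Omega}\le Cj_h(u_h,u_h)^{1/2}.\qedhere
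\]
\end{proof}

\begin{remark}
If $\Omega$ is a polygon or a polyhedron, $X$ and $\Pi$ can be taken piecewise affine. It then suffices to move the vertices of the mesh. The resulting piecewise affine $\Phi$ equals $\Pi$ on $\partial\Omega_h$ and satisfies Assumption \ref{asm1} for every $l$.
\end{remark}

\begin{remark}
The assumptions allow the graded meshes used for corner singularities. Let $\Omega$ be a polygon, and let $r$ be the distance to the corners and to the points where the boundary condition changes. Suppose that the data are smooth and $|D^iu|\le Cr^{\lambda-i}$ for $1\le i\le k+1$, with $\lambda>0$. Take $0<m<\min(1,\lambda/k)$ and
\[
 \hh=\varepsilon_0\,t\,(r+t^{1/m})^{1-m},
\]
whose Lipschitz constant is at most $\varepsilon_0$. The mesh has $N=O(t^{-2})$ cells, and the usual computation gives
\[
 \EE(u)^2\le C\Big(t^{2\lambda/m}+t^{2k}\int_0^Cr^{2(\lambda-km)-1}\,dr\Big)\le Ct^{2k}.
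\]
For $l\ge k$, Theorem \ref{th:H1} thus yields the optimal rate $N^{-k/2}$.
\end{remark}

\section{Conditioning and extension to the wave equation}\label{sec:wave}

The same construction gives a positive definite mass matrix. Put
\[
 j_h^0(w,v)=\sum_{(T,T')\in\LL}\int_{D_T}(w_T-w_{T'})\cdot(v_T-v_{T'}),\qquad
 m_h(w,v)=\sum_T\int_{[T]}w_T\cdot v_T+\gamma j_h^0(w,v),
\]
and $\|v\|_h^2=\sum_T\|v_T\|_{0,D_T}^2$. We keep the assumptions of Theorem \ref{th:H1}. In the unfitted case everything below applies to $V_h^c$ as well.

\begin{lemma}\label{lem:mass}
After increasing $\gamma_0$ and decreasing $h_0$ if necessary, we have for all $v\in V_h$
\[
 c\|v\|_h^2\le m_h(v,v)\le C\|v\|_h^2,\qquad c\|v\|_h^2\le a_h(v,v)\le C(\min_Th_T)^{-2}\|v\|_h^2 .
\]
In particular, if $\hh$ is constant, the mass and stiffness matrices in the Lagrange bases of the simplices $D_T$ have condition numbers $O(1)$ and $O(h^{-2})$.
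\end{lemma}

\begin{proof}
The upper bounds follow term by term from $|D\Phi|\le M$ and inverse inequalities. The chain argument for (\ref{g1}) also gives $\sum_\PP h_S^2|v_T-v_S|_{*,S}^2\le Cj_h^0(v,v)$. As in Lemma \ref{lem:glue}, we deduce
\[
 \|v\|_h^2\le C\big(\|Ev\|_{0,\Omega}^2+j_h^0(v,v)\big).
\]
With Lemma \ref{lem:coer}, this proves the lower bound for $a_h$. The first identity in the proof of Lemma \ref{lem:coer}, written with $|v|^2$ in place of $b(v,v)$, gives
\[
 m_h(v,v)\ge\|Ev\|_{0,\Omega}^2+\gamma j_h^0(v,v)-Cj_h^0(v,v)^{1/2}\|v\|_h-Ch^l\|v\|_h^2 ,
\]
with $C$ independent of $\gamma$. We conclude by Young's inequality.
\end{proof}

Consider now $\partial_t^2u+Lu=f$ for $0<t<t^*$, with the boundary conditions of (\ref{P}). We discretize it by
\begin{equation}\label{wave}
 m_h(\partial_t^2u_h,v)+a_h(u_h,v)=\ell_h(v)\qquad\forall v\in V_h .
\end{equation}
Let $\tilde u$ be the extension of $u$ to $\RR^d$ by Stein's operator. The elliptic projection $r_h(t)$ is the solution to (\ref{Ph}) with data $(f-\partial_t^2\tilde u,\,g)$ at time $t$.

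\begin{theorem}
If $f=0$ and $g=0$, scheme (\ref{wave}) conserves the positive definite energy $m_h(\partial_tu_h,\partial_tu_h)+a_h(u_h,u_h)$. Its leapfrog discretization is stable for time steps $\Delta t\le c\min_Th_T$.

Suppose moreover (\ref{shift}), $l\ge\max(k+1,3)$, $u\in C^4([0,t^*];H^{k+1}(\Omega))$ and $f\in C^2([0,t^*];H^{k-1}(\RR^d))$. If $u_h$ has the same initial values and velocities as $r_h$, then
\[
 \max_{[0,t^*]}\|u-Eu_h\|_{1,\Omega}\le Ch^k,\qquad\max_{[0,t^*]}\|u-Eu_h\|_{0,\Omega}\le Ch^{k+\tau},
\]
where $C$ also depends on $t^*$ and on the indicated norms of $u$ and $f$.
\end{theorem}

\begin{proof}
Conservation follows by testing with $\partial_tu_h$. The leapfrog scheme is stable if $\Delta t^2$ times the largest eigenvalue of $a_h$ relative to $m_h$ is at most $1$, say. Lemma \ref{lem:mass} bounds this eigenvalue by $C(\min h_T)^{-2}$.

Corollary \ref{cor} with $s=k$ applies to $r_h$ as an approximation of $u$. It also applies to $w=\partial_t^2r_h$ as an approximation of $\psi=\partial_t^2\tilde u$. The difference $y=u_h-r_h$ has zero initial data and satisfies
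\begin{equation}\label{werr}
 m_h(\partial_t^2y,v)+a_h(y,v)=\sum_T\int_{[T]}(\psi-w_T)\cdot v_T-\gamma j_h^0(w,v).
\end{equation}
Here $j_h^0(w,w)\le h^2j_h(w,w)\le Ch^{2k+2}$. For $S\in\Ts$, inserting the best polynomial approximation of $\psi$ on $B_S^*$ gives
\[
 \|\psi-w_S\|_{0,B_S^*}\le C\big(h_S^{k+1}|\psi|_{k+1,B_S^*}+\|\psi-w_S\|_{0,B_S\cap\Omega}\big).
\]
Together with (\ref{g1}) and (\ref{g2}), this bounds $\psi-w_T$ on $K_T$ for every cell with a neighbour in $\Ts$. The remaining cells lie in $\overline\Omega$, and $w_T=Ew$ on them. Hence $\sum_T\|\psi-w_T\|_{0,K_T}^2\le Ch^{2(k+\tau)}$, and the right-hand side of (\ref{werr}) is at most $Ch^{k+\tau}\|v\|_h$.

Testing with $\partial_ty$ and integrating in time gives $\|\partial_ty\|_h+\triple{y}\le Ch^{k+\tau}$. The triangle inequality concludes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

Optimal convergence requires neither valid elements nor integration over cut cells. It is enough that the cells are small, lie near the domain, overlap a bounded number of times, and cover the boundary once in the algebraic sense. On an unfitted background mesh these conditions are easy to arrange, also at edges and corners. The resulting method keeps the symmetry, the convergence orders and the conditioning of fitted finite elements, and conserves energy for waves.

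This article is theoretical and reports no computations. The threshold $\gamma_0$ depends on the polynomial degrees and on the constants $M,M'$. We have not tried to minimize it, nor the width of the stabilized band, nor the geometrical degree $l$. Cracked domains, anisotropic refinement and estimates uniform in $k$ are not covered.

\end{document}
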